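\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\spl}{\setminus\!\!\setminus}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Guts}{\mathrm{Guts}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\SL}{\mathrm{SL}}

\title{A SHORT PROOF OF THE MINIMAL VOLUME THEOREM FOR HYPERBOLIC 3-MANIFOLDS WITH 4 CUSPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yoshida's theorem that an orientable hyperbolic 3-manifold with 4 cusps has volume at least $2V_8=7.32\ldots$, with equality only for the $8^4_2$ link complement. Here $V_8$ is the volume of the regular ideal octahedron. The main step is a dimension count: a manifold with geodesic boundary, Euler characteristic $-1$ and 4 cusps has a curve of characters which is constant on the boundary. The surface associated with this curve has large guts without any modification. The case of equality reduces to gluing four 3-punctured spheres in pairs.
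\end{abstract}

\section{Introduction}

By Mostow--Prasad rigidity, the volume of a hyperbolic 3-manifold depends only on its topology. The values which occur are described as follows.

\begin{thm}[J\o rgensen and Thurston \cite{Th78}]
The finite volumes of complete orientable hyperbolic 3-manifolds form a well-ordered subset of $\mathbb R$ of order type $\omega^\omega$.
\end{thm}

In particular there is a least volume among the orientable manifolds with $n$ cusps. Let $V_3$ and $V_8$ be the volumes of the regular ideal tetrahedron and octahedron.

\begin{itemize}
\item For $n=0$ the least volume is $0.94\ldots$, that of the Weeks manifold (Gabai, Meyerhoff and Milley \cite{GMM09}).
\item For $n=1$ it is $2V_3$, attained by the figure-eight knot complement and its sister (Cao and Meyerhoff \cite{CM01}).
\item For $n=2$ it is $V_8$, attained by the complements of the Whitehead link and of the $(-2,3,8)$-pretzel link (Agol \cite{Ag10}).
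\end{itemize}

For all $n$ there is the lower bound $nV_3$ of Adams \cite{Ad88}. Agol \cite{Ag10} conjectured that minimally twisted chain links give the minimum for $3\le n\le 10$. Zhang \cite{Zh23} has a partial result for $n=3$, and Yoshida settled the case $n=4$. Our purpose is to give a simpler proof of his theorem.

\begin{thm}[Yoshida \cite{Yo13}]\label{thm:main}
Every orientable hyperbolic 3-manifold with 4 cusps has volume at least $2V_8=7.32\ldots$. Equality holds if and only if the manifold is homeomorphic to the $8^4_2$ link complement.
\end{thm}

We keep the outline of \cite{Yo13}, which builds on \cite{Ag10}. One cuts along a first surface to obtain guts with 4 cusps, and cuts the guts along a second surface if their Euler characteristic is $-1$. Two parts of the proof are different.

In \cite{Yo13} the second surface represents a homology class. Its window may then meet the geodesic boundary, and several iterated surgeries are used to deal with this. We take the surface from a curve of characters which is constant on the geodesic boundary. Boundary subgroups stay irreducible along the curve, whereas surface subgroups become reducible at an ideal point. So the window cannot meet the boundary, and no surgery is needed.

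For uniqueness, \cite{Yo13} examines the face pairings of two octahedra. We show instead that a minimizer contains two disjoint 3-punctured spheres. This leaves only one possible gluing.

The lower bound is proved in Sections \ref{sec:surface} and \ref{sec:estimate}, and uniqueness in Section \ref{sec:unique}. No result of \cite{Yo13} is assumed. The arguments adapted from \cite{Ag10} and \cite{Yo13} are indicated where they occur.

\section{Review of guts and character varieties}\label{sec:review}

From now on a \emph{hyperbolic manifold} is a connected orientable complete hyperbolic 3-manifold of finite volume whose boundary is totally geodesic or empty. After truncation it is a compact manifold $N$ with $\partial N=\partial_0N\cup P$, where $\partial_0N$ is the geodesic boundary and $P$ is a disjoint union of tori and annuli. Components of $P$ of both kinds are called \emph{cusps}. We have $\chi(\partial_0N)=2\chi(N)$. The manifold $N$ is irreducible. Every incompressible torus is boundary parallel, and so is every disk or incompressible annulus whose boundary lies entirely in $P$ or entirely in $\partial_0N$. We use the letter $M$ when the geodesic boundary is empty.

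\begin{dfn}
A non-empty compact orientable properly embedded surface $X\subset N$ is \emph{essential} if it is disjoint from $\partial_0N$ and each of its components is $\pi_1$-injective and has negative Euler characteristic. A \emph{sheet} is a component of the preimage of $X\cup\partial_0N$ in the universal cover of $N$. Two sheets are \emph{coupled} if some non-abelian subgroup of $\pi_1(N)$ preserves each of them.
\end{dfn}

Let $W=N\spl X$ be the result of cutting $N$ along an essential surface $X$. Its boundary consists of $P_W=P\spl\partial X$ and of the surface $\partial_0W$ formed by $\partial_0N$ and two copies of $X$. The pair $(W,P_W)$ is a pared manifold, by \cite[Lemma 3.2]{Ag10} applied to the double of $N$. In particular, a $\pi_1$-injective annulus in $W$ with boundary in $P_W$ is homotopic into $P_W$ relative to its boundary. A $\pi_1$-injective annulus with boundary in $\partial_0W$ is called \emph{essential} if it cannot be homotoped into $\partial_0W$ or into $P_W$ while its boundary stays in $\partial_0W$.

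\begin{thm}[Jaco--Shalen \cite{JS79}, Johannson \cite{Jo79}, Thurston; see \cite{Mo84}]\label{thm:JSJ}
There is a canonical family of disjoint essential annuli, disjoint from $P_W$, which cuts $W$ into pieces of the following types.
\begin{enumerate}
\item A solid torus, or a collar of a torus of $P_W$, meeting $\partial_0W$ in incompressible annuli.
\item An $I$-bundle over a surface of negative Euler characteristic, meeting $\partial_0W$ in its $\partial I$-bundle. A lift of any fiber joins two distinct coupled sheets.
\item A piece $G$ which admits the structure of a hyperbolic manifold with non-empty geodesic boundary $\partial_0G=G\cap\partial_0W$. Its cusps are its frontier annuli and the components of $P_W$ which it contains.
\end{enumerate}
\end{thm}

In type 2, the two sheets are preserved by the fundamental group of a component of the $\partial I$-bundle. The pieces of type 2 form the \emph{window} of $X$, and those of type 3 form $\Guts(X)$. Every component of $\Guts(X)$ has negative Euler characteristic. The next observation is essentially \cite[Lemma 4.2]{Yo13}.

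\begin{lem}\label{lem:window}
A window piece which meets $\partial_0N$ is a product with one end in $\partial_0N$ and the other end in $X$.
\end{lem}

\begin{proof}
Two distinct sheets over $\partial_0N$ are disjoint planes in $\mathbb H^3$. A subgroup of $\pi_1(N)$ preserving each of them fixes their common perpendicular pointwise or fixes their common point at infinity. Being discrete and torsion-free, it is abelian. Hence no fiber has both ends in $\partial_0N$.
\end{proof}

We use the same two volume estimates as \cite{Ag10} and \cite{Yo13}.

\begin{thm}[Agol--Storm--Thurston, Calegari--Freedman--Walker]\label{thm:AST}
If $X\subset N$ is essential, then $\vol(N)\ge\vol(\Guts(X))$. If equality holds, there is an embedded totally geodesic surface $F$ disjoint from $\partial_0N$, possibly one-sided, such that $N\spl F$ is isometric to $\Guts(X)$. Every non-separating component of $X$ is then isotopic to a component of $F$.
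\end{thm}

For $\partial_0N=\emptyset$, the inequality is \cite[Theorem 9.1]{AST07}. The case of equality is \cite[Theorem 5.5]{CFW10}, in the form in which it is applied in the proof of \cite[Theorem 3.5]{Ag10}; we need it only for uniqueness. For general $N$, cut the double of $N$ along $\partial_0N$ and both copies of $X$. Note that $\chi(N\spl F)=\chi(N)+\chi(F)$.

A regular ideal octahedron can be viewed as a tetrahedron which has been truncated until its six edges shrink to ideal points. Four of its faces are truncation faces, and the other four come from the faces of the tetrahedron.

\begin{thm}[Miyamoto {\cite[Theorems 4.2 and 5.2]{Mi94}}]\label{thm:Miyamoto}
If $\partial_0N\ne\emptyset$, then $\vol(N)\ge -V_8\,\chi(N)$. If equality holds, $N$ is a union of $-\chi(N)$ regular ideal octahedra whose truncation faces form $\partial_0N$ and whose other faces are glued in pairs.
\end{thm}

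Our surfaces come from the work of Culler and Shalen.

\begin{thm}[{\cite[Theorem 3]{CS84}}]\label{thm:CS84}
If $M$ has cusps $T_1,\dots,T_n$ with $n\ge2$, then $M$ contains an essential surface disjoint from $T_2\cup\dots\cup T_n$.
\end{thm}

Let $\mathcal X(N)$ be the variety of $\SL_2(\mathbb C)$-characters of $\pi_1(N)$. The holonomy of $N$ lifts to a representation $\rho_0$ in $\SL_2(\mathbb C)$ \cite[Proposition 3.1.1]{CS83}. Let $x_0$ be its character.

\begin{thm}[Thurston, Culler--Shalen]\label{thm:CS83}
Let $N$ be a hyperbolic manifold with $t$ torus cusps.
\begin{enumerate}
\item[(a)] \emph{\cite[Proposition 3.2.1]{CS83}} The dimension of $\mathcal X(N)$ at $x_0$ is at least $t-3\chi(N)$.
\item[(b)] \emph{\cite[Section 2.2]{CS83}} An ideal point of an irreducible curve $C\subset\mathcal X(N)$ gives a field $K\supset\mathbb C(C)$, a discrete valuation ring $\mathcal O\supset\mathbb C$ of $K$, and a representation $\rho\colon\pi_1(N)\to\SL_2(K)$. The trace of $\rho(g)$ is the function $x\mapsto x(g)$ on $C$, and $\pi_1(N)$ fixes no vertex of the tree of $\SL_2(K)$.
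\item[(c)] \emph{\cite[Proposition 2.3.1]{CS83}} Let $\pi_1(N)$ act on a tree without inversions and without a fixed vertex. If the group of each component of $\partial_0N$ fixes a vertex, then there is an essential surface $Y\subset N$ such that the group of each component of $Y$ fixes an edge.
\end{enumerate}
\end{thm}

The surface constructed in \cite{CS83} for (c) is incompressible, misses $\partial_0N$, and has no boundary parallel component, so it is essential in our sense. We also recall two standard properties of the tree of $\SL_2(K)$. A finitely generated subgroup with all traces in $\mathcal O$ fixes a vertex. The stabilizer of an edge is conjugate to a group of matrices over $\mathcal O$ which are upper triangular modulo the maximal ideal $\mathfrak m$.

\section{Essential surfaces in a manifold with geodesic boundary}\label{sec:surface}

In this section $N$ is a hyperbolic manifold with non-empty geodesic boundary $S$ and with more than $-3\chi(N)$ cusps. In the application $\chi(N)=-1$, and this is where 4 cusps are needed.

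\begin{lem}\label{lem:curve}
There is an irreducible curve $C\subset\mathcal X(N)$ all of whose points agree with $x_0$ on the group of each component of $S$.
\end{lem}

\begin{proof}
Let $N$ have $k$ annular cusps and $t$ torus cusps. Let $Z\subset\mathcal X(N)$ be defined by the $k$ equations saying that a character agrees with $x_0$ on the cores of the annular cusps. By Theorem \ref{thm:CS83}(a), the dimension of $Z$ at $x_0$ is at least $t-3\chi(N)-k$.

Let $S_j$ be a component of $S$, of genus $g_j$ with $p_j$ punctures. Let $Z_j$ be the set of characters of $\pi_1(S_j)$ which agree with $x_0$ on the peripheral loops. At the restriction of $x_0$, which is Fuchsian, $Z_j$ has the usual dimension
\[
6g_j-6+2p_j=-3\chi(S_j)-p_j .
\]
Indeed, the $2g_j$ handle generators contribute 3 each and the $p_j$ parabolic generators contribute 2 each, while the relation and conjugation remove 3 each at an irreducible representation \cite{We64}. Since $\sum p_j=2k$ and $\chi(S)=2\chi(N)$, these dimensions add up to $-6\chi(N)-2k$.

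Every peripheral loop of $S$ is homotopic to the core of an annular cusp, so restriction defines a regular map $Z\to\prod_jZ_j$. Its fiber through $x_0$ has dimension at least
\[
(t-3\chi(N)-k)-(-6\chi(N)-2k)=t+k+3\chi(N)>0 .
\]
Take for $C$ any irreducible curve in this fiber.
\end{proof}

\begin{lem}\label{lem:surface}
There is an essential surface $Y\subset N$ whose window is disjoint from $S$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:CS83}(b) to the curve of Lemma \ref{lem:curve}. On the group of each component of $S$ the traces of $\rho$ are constants, so this group fixes a vertex. Let $Y$ be given by Theorem \ref{thm:CS83}(c).

Suppose that the window of $Y$ meets $S$. By Lemma \ref{lem:window}, a sheet over $S$ is coupled with a sheet over $Y$. Choose non-commuting elements $g,h\in\pi_1(N)$ which preserve both sheets. They fix a common edge of the tree, so $\tr\rho([g,h])\equiv2\pmod{\mathfrak m}$. They also lie in a conjugate of the group of a component of $S$, so $\tr\rho([g,h])$ is the constant $\tr\rho_0([g,h])$. Since $\mathfrak m\cap\mathbb C=0$, we get $\tr\rho_0([g,h])=2$. Thus $\rho_0(g)$ and $\rho_0(h)$ have a common fixed point on the sphere at infinity. In a torsion-free Kleinian group this forces them to commute, a contradiction.
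\end{proof}

\section{Estimate of the volume}\label{sec:estimate}

We begin with manifolds with geodesic boundary. For $\chi(N)=-1$, the following volume bound is the one obtained in \cite[Lemma 3.2 and Theorem 4.1]{Yo13}.

\begin{thm}\label{thm:boundary}
Let $N$ be a hyperbolic manifold with non-empty geodesic boundary and more than $-3\chi(N)$ cusps. Then $N$ contains an essential surface $Y$ with $\chi(\Guts(Y))\le\chi(N)-1$. Consequently $\vol(N)\ge V_8\,(1-\chi(N))$.
\end{thm}

This follows from Lemma \ref{lem:surface}, Theorems \ref{thm:AST} and \ref{thm:Miyamoto}, and the next lemma. The lemma corresponds to the easy case (ii) in the proof of \cite[Theorem 4.1]{Yo13}.

\begin{lem}\label{lem:gain}
Let $N$ be a hyperbolic manifold with non-empty geodesic boundary $S$. If the window of an essential surface $Y\subset N$ is disjoint from $S$, then $\chi(\Guts(Y))\le\chi(N)-1$.
\end{lem}

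\begin{proof}
Put $G=\Guts(Y)$. Pieces of type 1 meet $S$ in annuli, so $\chi(G\cap S)=\chi(S)=2\chi(N)$. In particular $G\neq\emptyset$. Every component of $\partial_0G$ has negative Euler characteristic, and $\chi(\partial_0G)=2\chi(G)$. It therefore suffices to show that $\partial_0G\not\subset S$.

Suppose that $\partial_0G\subset S$. A frontier annulus of $G$ then has its boundary in $S$. It is parallel in $N$, across a solid torus, to an annulus in $S$ or to a neighborhood in $\partial N$ of an annular cusp. This solid torus contains no component of $Y$, so it is disjoint from $Y$. The annulus is then inessential in $N\spl Y$, which is impossible. Hence $G$ has no frontier, and it is a union of components of $N\spl Y$ not adjacent to $Y$. This contradicts the connectedness of $N$.
\end{proof}

Now let $M$ be a hyperbolic manifold with cusps $T_1,\dots,T_n$ and no geodesic boundary. We find guts with at least $n$ cusps by Agol's annular compressions \cite[Section 3]{Ag10}, as in \cite{Yo13}. The following notion lets us ignore the order in which the compressions are made.

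\begin{dfn}
Let $X\subset M$ be essential. A component of $\partial M\spl\partial X$ is \emph{good} if it is a torus, or if it is an annulus and the sheets at the two ends of a lift of it are not coupled. We say that $X$ is \emph{good at} $T_i$ if $T_i$ contains a good component.
\end{dfn}

\begin{lem}\label{lem:good}
Suppose that some essential surface is good at each cusp in a given set. Then there is such a surface $X$ all of whose good components are cusps of $\Guts(X)$.
\end{lem}

\begin{proof}
Among such surfaces with a fixed Euler characteristic, choose $X$ with the largest number of boundary curves. This number is at most $3|\chi(X)|$.

We claim that no embedded annulus $B$, with interior disjoint from $X$, joins an essential non-peripheral curve $c\subset X$ to a curve in some $T_i-\partial X$. Otherwise, replace a neighborhood of $c$ in $X$ by two parallel copies of $B$. The new surface $X'$ is a copy of $X$ cut along $c$. So it is essential, has the same Euler characteristic, and has two more boundary curves. Its sheets correspond equivariantly to the parts into which the lifts of $c$ cut the sheets of $X$. Sheet stabilizers therefore only become smaller, and good components in cusps other than $T_i$ stay good. The new annulus in $T_i$ between the two copies of $B$ is also good. Indeed, its two sheets correspond to the parts on the two sides of a lift of $c$, and an element preserving both parts lies in the cyclic stabilizer of that lift. Thus $X'$ contradicts the choice of $X$, proving the claim.

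Put $W=M\spl X$ and let $Q$ be a good component. It does not lie in the window, because a component of $P_W$ in the window is a union of fibers, and these join coupled sheets.

Suppose that $Q$ lies in a piece $V$ of type 1. Since $\partial_0W$ has no annular component, $V$ has a frontier annulus $A$. Disjoint essential curves in a torus are parallel, so each boundary curve of $A$ is joined to $Q$ by an embedded annulus in $V$. By the claim, both curves are peripheral in $X$. We can then slide $\partial A$ along $\partial_0W$ into $P_W$. As $(W,P_W)$ is pared, $A$ is inessential, a contradiction. Hence $Q$ lies in the guts.
\end{proof}

The extra cusp in the next lemma is found as in the proof of the main estimate of \cite{Yo13}.

\begin{lem}\label{lem:cusps}
If $n\ge2$, there is an essential surface $X\subset M$ such that $\Guts(X)$ has at least $n$ cusps in total.
\end{lem}

\begin{proof}
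By Theorem \ref{thm:CS84} and Lemma \ref{lem:good}, there is an essential surface $X$ with good components $Q_i\subset T_i$, for $2\le i\le n$, which are cusps of $G=\Guts(X)$. We are done unless these are the only cusps of $G$.

In that case $G$ has no frontier annulus, so it is a union of components of $M\spl X$, and it does not meet $T_1$. Let $X'$ be the union of the components of $X$ adjacent to $G$. This is an essential surface disjoint from $T_1$, and $Q_2,\dots,Q_n$ are good components for it. So $X'$ is good at all $n$ cusps, and we apply Lemma \ref{lem:good} once more.
\end{proof}

\begin{thm}\label{thm:estimate}
If $M$ has at least 4 cusps, then $\vol(M)\ge2V_8$. If equality holds, then $M$ contains an embedded totally geodesic surface $F$, possibly disconnected or one-sided, with $\chi(F)=-2$.
\end{thm}

\begin{proof}
Let $G$ be the guts given by Lemma \ref{lem:cusps}. If $\chi(G)\le-2$, put $G'=G$. Otherwise $G$ is connected, $\chi(G)=-1$, and $G$ has at least 4 cusps. In this case let $G'$ be the guts of the surface in $G$ given by Theorem \ref{thm:boundary}. In both cases $\chi(G')\le-2$, and Theorems \ref{thm:AST} and \ref{thm:Miyamoto} give
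\[
\vol(M)\ge\vol(G)\ge\vol(G')\ge-V_8\,\chi(G')\ge2V_8 .
\]
If $\vol(M)=2V_8$, all of these are equalities. By one or two applications of Theorem \ref{thm:AST}, $G'=M\spl F$ for an embedded totally geodesic surface $F$, and $\chi(F)=\chi(G')=-2$.
\end{proof}

\section{Determination of the minimal manifold}\label{sec:unique}

The $8^4_2$ link complement is hyperbolic with 4 cusps and volume $2V_8$ \cite[Example 6.8.6]{Th78}. To finish the proof of Theorem \ref{thm:main}, it is enough to show that there is at most one such manifold. Let $M$ have exactly 4 cusps and volume $2V_8$.

Let $F\subset M$ be any embedded totally geodesic surface with $\chi(F)=-2$, and put $G=M\spl F$. Every component of $G$ attains equality in Theorem \ref{thm:Miyamoto}. So $G$ consists of two octahedra, glued according to a face pairing $\tau$ of two tetrahedra. The vertices of $\tau$ correspond to the components of $\partial_0G$, and each corner of a tetrahedron contributes one ideal triangle to its component. The edges of $\tau$ correspond to the cusps of $G$. All of these cusps are annuli, and an edge joins the components of $\partial_0G$ at the two ends of its annulus. In particular $F$ meets every cusp of $M$.

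\begin{cl}\label{cl:five}
Any such $F$ has at least 5 punctures. Hence it has two components, one of which is a 3-punctured sphere.
\end{cl}

\begin{proof}
Otherwise each cusp of $M$ contains exactly one curve of $\partial F$. It gives a single annulus, running from one side of that curve to the other. So the endpoints of each edge of $\tau$ lie over the same component of $F$, and each component of $G$ is adjacent to only one component of $F$. Since $M$ is connected, so is $F$. Having 4 punctures and $\chi(F)=-2$, it is a 4-punctured sphere, and is therefore two-sided. Now $\tau$ has two vertices, and every edge joins one to the other. This is impossible for the three edges of a triangle.

For the last assertion, a connected surface of Euler characteristic $-2$ has at most 4 punctures. One of Euler characteristic $-1$ has at most 2, unless it is a 3-punctured sphere.
\end{proof}

\begin{cl}\label{cl:pants}
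$M$ contains two disjoint totally geodesic 3-punctured spheres.
\end{cl}

\begin{proof}
Theorem \ref{thm:estimate} and Claim \ref{cl:five} give one such surface $\Sigma$. It is non-separating, since it has an odd number of boundary curves on some cusp. So $N=M\spl\Sigma$ is a hyperbolic manifold with $\chi(N)=-1$, whose geodesic boundary $S$ consists of two 3-punctured spheres.

Since $M$ has 4 cusps, $b_1(M)\ge4$. The classes in $H^1(M;\mathbb Z)$ which vanish on $\Sigma$ thus form a group of rank at least 2, while the kernel of $H^1(M;\mathbb Z)\to H^1(N;\mathbb Z)$ has rank 1. Hence some non-zero class in $H^1(N;\mathbb Z)$ vanishes on $S$. Dually, $N$ contains a connected orientable non-separating properly embedded surface disjoint from $S$. Choose such a surface $Y$ with $\chi(Y)$ maximal. A compression would produce a non-separating component of larger Euler characteristic, so $Y$ is incompressible. It is not a sphere, disk, annulus or torus, because these would separate. So $Y$ is essential.

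Suppose that a window piece $J$ of $Y$ meets $S$. We use one surgery of the kind found in \cite[Section 4]{Yo13}. By Lemma \ref{lem:window}, $J$ is a product with ends $J_0\subset S$ and $J_1\subset Y$. The incompressible subsurface $J_0$ has negative Euler characteristic, so it is a whole component of $S$ up to collars. Remove $J_1$ from $Y$, attach the frontier annuli of $J$, and slide their boundary curves off $S$ into the cusps. The resulting surface is disjoint from $S$ and represents the non-zero class $[Y]\in H_2(N,\partial N)$. It has Euler characteristic $\chi(Y)+1$ and no sphere or disk component. One of its components contradicts the choice of $Y$.

Lemma \ref{lem:gain} now gives $\chi(\Guts(Y))\le-2$. As $\vol(N)=2V_8$, equality holds here and in Theorem \ref{thm:AST}. So $Y$ may be taken to be totally geodesic, and $\chi(Y)=-1$. By Claim \ref{cl:five} applied to $\Sigma\cup Y$, the orientable surface $Y$ has at least 2 punctures. It is therefore a 3-punctured sphere.
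\end{proof}

From now on let $F$ be the union of these two surfaces. Then $\partial_0G$ consists of four 3-punctured spheres, each made of two ideal triangles. Thus each vertex of $\tau$ is formed by exactly two corners.

\begin{cl}\label{cl:double}
$\tau$ is the double of a tetrahedron.
\end{cl}

\begin{proof}
Suppose that $G$ is disconnected. Each component then has two boundary surfaces and three cusps. Since $M$ is connected, both boundary surfaces of the first component are glued to the second component. Every cusp of $M$ therefore contains a cusp of the first component, which is impossible as $M$ has 4 cusps. So $\tau$ is connected.

Suppose that faces $abc$ and $abd$ of one tetrahedron are glued together. By connectedness, $acd$ and $bcd$ are glued to the other tetrahedron. The corner $c$ is then identified both with a corner of $abd$ and with a corner of the other tetrahedron. This gives three corners at one vertex, a contradiction.

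So every face is glued to the other tetrahedron, and each corner is identified with exactly one corner of the other tetrahedron. All four face pairings are restrictions of this bijection of corners.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is Theorem \ref{thm:estimate}. In the case of equality, Claim \ref{cl:double} determines $G$ up to isometry. It has boundary components $S_1,\dots,S_4$, and one annular cusp $A_{ij}$ joining $S_i$ to $S_j$ for each $i<j$. By the symmetry of the tetrahedron, we may assume that $M$ is obtained by gluing $S_1$ to $S_2$ and $S_3$ to $S_4$.

The six annuli form four tori, so at least two of the tori consist of a single annulus. Only $A_{12}$ and $A_{34}$ can close up by themselves. Each of the other two tori then consists of two annuli, and these pairs must be $\{A_{13},A_{24}\}$ and $\{A_{14},A_{23}\}$. This determines how the two gluing maps match the punctures. A bijection between the punctures of two oriented 3-punctured spheres is induced by exactly one orientation-reversing isometry. Hence both gluing maps are determined, and $M$ is unique up to isometry. It is therefore the $8^4_2$ link complement.
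\end{proof}

\end{document}
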